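\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cW}{{\mathcal W}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}

\begin{document}

\title[The quotient theorem for special multiserial algebras]
{A short proof that special multiserial algebras are quotients of symmetric ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct symmetric special multiserial algebras by dividing a path algebra by the \emph{radical of a trace}. This gives a short proof, with no list of relations to check, of the theorem of Green and Schroll that these algebras have all special multiserial algebras among their quotients.
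\end{abstract}
\maketitle

\section{Introduction}

Special biserial algebras \cite{SW} are among the best understood algebras of tame representation type. Wald and Waschb\"usch \cite{WW} showed that each of them is a homomorphic image of a symmetric algebra in the same class. Dropping the bound on the number of arrows at a vertex leads to the special multiserial algebras of \cite{VHW}, most of which are wild. Green and Schroll \cite{GS} proved the quotient theorem for this larger class, over any field. The obvious candidate for the symmetric algebra, the trivial extension, does not suffice: over an algebraically closed field it is special multiserial only when the given algebra is almost gentle \cite{CX}.

The proof in \cite{GS}, the only one we know in this generality, starts from an algebra given by three families of relations. It shows that these generate an admissible ideal, that a certain trace on the path algebra vanishes on this ideal, and that the induced form is nondegenerate, with a separate argument for the socle. It then sorts the arrows of the given algebra into maximal paths and cycles, verifies the axioms of a defining pair, and checks the quotient map on each family of relations.

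Here we start from the trace and \emph{define} the ideal to be its radical, so that the induced form exists and is nondegenerate automatically. We never need generators for this ideal. It is enough to know that certain paths do not occur in its elements: this one fact places the ideal in the square of the arrow ideal and also yields the quotient map. The analysis of maximal paths and cycles is replaced by the fact that a partial bijection between two finite sets of equal size extends to a bijection.

The ingredients have earlier sources. The trace, its use to read off a coefficient, and the map killing the added arrows are taken from \cite{GS}. Dividing by the radical of a trace is classical. In the biserial case, adding arrows until two start and two end at each vertex is a known device; see \cite[Lemma 8]{CCKW}, where it is attributed to Ringel. Brauer graph algebras are described by a permutation of the arrows in \cite{ES}. Our contribution is the shorter argument, which uses no result of these papers.

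The complete proof consists of Lemma \ref{radical}, Theorem \ref{symmetric} and Theorem \ref{quotient}, with the constructions preceding the two theorems. The remaining statements show that it covers both the particular algebra of \cite{GS} and the biserial theorem of \cite{WW}.

\section{Preliminaries}

Throughout, $K$ is an arbitrary field and quivers are finite. A quiver $Q$ has vertex set $Q_0$ and arrow set $Q_1$. A path $p$ runs from $\fs(p)$ to $\ft(p)$, paths are composed from left to right, and $e_v$ is the trivial path at $v$. A path \emph{occurs} in $x\in KQ$ if its coefficient in $x$ is nonzero. Writing $J$ for the arrow ideal, we call an ideal $I$ of $KQ$ \emph{admissible} when $J^N\subseteq I\subseteq J^2$ for some $N\ge2$.

The \emph{special multiserial algebras} are the $K$-algebras Morita equivalent to some $KQ/I$, where $I$ is admissible and
\begin{enumerate}
\item[(M)] each arrow $a$ has $ab\notin I$ for at most one arrow $b$, and $ca\notin I$ for at most one arrow $c$.
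\end{enumerate}

A \emph{trace} on a $K$-algebra $R$ is a linear map $f\colon R\to K$ with $f(xy)=f(yx)$ for all $x,y\in R$. Its \emph{radical} is
\[
f^\perp=\{x\in R\mid f(xy)=0\text{ for all }y\in R\}.
\]
A finite dimensional algebra is \emph{symmetric} if it has a trace whose radical is zero.

\begin{lemma}\label{radical}
The radical of a trace $f$ on $R$ is a two-sided ideal. If $R/f^\perp$ is finite dimensional, then it is symmetric.
\end{lemma}

\begin{proof}
For $x\in f^\perp$ and $u,w,y\in R$ we have $f(uxwy)=f(xwyu)=0$, so the subspace $f^\perp$ is an ideal. Taking $y=1$ in the definition shows that $f$ vanishes on $f^\perp$. Thus $f$ induces a trace on $R/f^\perp$, with radical $f^\perp/f^\perp=0$.
\end{proof}

\section{Algebras defined by a trace}

Let $Q$ be a quiver with at least one arrow starting at each vertex, let $\sigma$ be a permutation of $Q_1$ with $\fs(\sigma(a))=\ft(a)$ for all $a$, and let $N\ge2$. For an arrow $a$ whose $\sigma$-orbit has $m$ elements, form the cycle
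\[
W_a=\bigl(a\,\sigma(a)\cdots\sigma^{m-1}(a)\bigr)^N,
\]
and put $\cW=\{W_a\mid a\in Q_1\}$. Let $f\colon KQ\to K$ be the linear map with value $1$ on the members of $\cW$ and $0$ on all other paths. Moving the first arrow of $W_a$ to the end gives $W_{\sigma(a)}$. Hence, for paths $p$ and $q$, we have $pq\in\cW$ if and only if $qp\in\cW$, and so $f$ is a trace. We call $KQ/f^\perp$ the \emph{algebra defined by $(Q,\sigma,N)$}.

A path $p$ is \emph{short} if $pq\in\cW$ for some path $q$ of positive length. Trivial paths are short, and so is every path $a\,\sigma(a)\cdots\sigma^{r-1}(a)$ with $1\le r<N$. In particular, arrows are short.

\begin{theorem}\label{symmetric}
With this notation,
\begin{enumerate}
\item no short path occurs in an element of $f^\perp$;
\item $f^\perp$ is admissible and satisfies \textup{(M)}, and $KQ/f^\perp$ is symmetric.
\end{enumerate}
\end{theorem}

\begin{proof}
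(1) Let $pq\in\cW$ with $q$ of positive length. Since $W_a$ ends in $\sigma^{-1}(a)$, a member of $\cW$ is determined by its last arrow. So $p$ is the only path $p'$ with $p'q\in\cW$. The coefficient of $p$ in any $x\in KQ$ is therefore $f(xq)$, which is zero if $x\in f^\perp$.

(2) By (1), $f^\perp\subseteq J^2$. By definition, $f^\perp$ contains every path that is not an initial subpath of a member of $\cW$. This includes all sufficiently long paths, so $f^\perp$ is admissible. It also includes every path $ab$ of length two with $b\ne\sigma(a)$, which gives (M) because $\sigma$ is a permutation. Now apply Lemma \ref{radical}.
\end{proof}

The next statement plays no part in the proof of the quotient theorem. It serves only to compare this algebra with that of \cite{GS}.

\begin{proposition}\label{relations}
The ideal $f^\perp$ is generated by the following elements, where $a,b\in Q_1$:
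\[
W_a-W_b\quad(\fs(a)=\fs(b)),\qquad W_aa,\qquad ab\quad(b\ne\sigma(a)).
\]
\end{proposition}

\begin{proof}
Let $L$ be the ideal they generate. As $W_a$ is the only member of $\cW$ beginning with $a$, for a path $y$ the value $f(W_ay)$ is $1$ if $y=e_{\fs(a)}$ and $0$ otherwise. Hence the first two families lie in $f^\perp$. So does the third, as seen above, and $L\subseteq f^\perp$.

Conversely, let $x\in f^\perp$, and choose an arrow $a_v$ starting at each vertex $v$. A path outside $L$ is an initial subpath of some $W_a$. Changing $x$ by an element of $L$, we may therefore assume that it is a linear combination of short paths and the $W_{a_v}$. By Theorem \ref{symmetric}(1), $x=\sum_v\lambda_vW_{a_v}$ with $\lambda_v\in K$, and then $\lambda_v=f(xe_v)=0$ for all $v$.
\end{proof}

\section{Quotients}

Let $A=KQ/I$, where $I$ satisfies (M) and $J^N\subseteq I\subseteq J^2$ with $N\ge2$. Call a quiver \emph{balanced} if, at each vertex, the numbers of incoming and outgoing arrows are equal and positive. Let $Q^*$ be any balanced quiver obtained by adding arrows to $Q$. For example, add a reverse arrow for each arrow of $Q$ and a loop at each vertex.

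Fix a vertex $v$. By (M), the relation $ab\notin I$ is a bijection from some of the arrows $a$ of $Q$ ending at $v$ to some of the arrows $b$ of $Q$ starting at $v$. Extend it to a bijection from all arrows of $Q^*$ ending at $v$ to all arrows of $Q^*$ starting at $v$. Together, these bijections form a permutation $\sigma$ of $Q_1^*$ with $\fs(\sigma(a))=\ft(a)$ and
\begin{equation}\label{successor}
b=\sigma(a)\quad\text{whenever }a,b\in Q_1\text{ and }ab\notin I.\tag{$*$}
\end{equation}
Let $A^*=KQ^*/f^\perp$ be the algebra defined by $(Q^*,\sigma,N)$. It is symmetric special multiserial by Theorem \ref{symmetric}(2). If $A$ is indecomposable, so is $A^*$, since $Q^*$ is then connected.

\begin{theorem}\label{quotient}
For every choice of $Q^*$ and $\sigma$ as above, $A$ is a quotient of $A^*$. Consequently, each special multiserial $K$-algebra, basic or not, is a quotient of a symmetric special multiserial $K$-algebra.
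\end{theorem}

\begin{proof}
Let $F\colon KQ^*\to A$ be the surjective homomorphism sending the vertices and arrows of $Q$ to their classes and the added arrows to $0$. If $p$ is a path with $F(p)\ne0$, then $p$ is a path of $Q$ outside $I$. It has length less than $N$, and its consecutive arrows follow $\sigma$ by \eqref{successor}, so it is short. By Theorem \ref{symmetric}(1), $F$ therefore kills every path occurring in an element of $f^\perp$. Thus $F$ induces a surjection $A^*\to A$.

The passage to a nonbasic algebra is routine. An algebra Morita equivalent to $A$ is the endomorphism algebra of a finitely generated projective generator. It is thus isomorphic to $eM_r(A)e$, where $e=\operatorname{diag}(e_{v_1},\dots,e_{v_r})$ and every vertex is among the $v_i$. This is a quotient of $eM_r(A^*)e$, which is Morita equivalent to $A^*$. The latter algebra is special multiserial and symmetric, since both properties are Morita invariant.
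\end{proof}

\begin{remark}
The symmetric algebra associated to $A$ in \cite[Theorem 4.3]{GS} is one of the algebras $A^*$. Suppose that $Q$ is connected, as in \cite{GS}, and exclude the trivial case $A=K$. The partial bijection given by $ab\notin I$ arranges the arrows of $Q$ in disjoint cycles and chains. Green and Schroll close each chain with one new arrow, and give every cycle multiplicity $N$. The resulting quiver is balanced, and the permutation $\sigma$ sending an arrow to the next one on its cycle satisfies \eqref{successor}. For this choice, the generators in Proposition \ref{relations} are their relations of Types 1, 2 and 3.
\end{remark}

That choice can raise the largest number of arrows at a vertex. For the special biserial algebra $K\langle x,y\rangle/(x,y)^2$ it gives four loops. We may instead take $Q^*=Q$, $\sigma=\mathrm{id}$ and $N=2$, obtaining $K\langle x,y\rangle/(xy,yx,x^2-y^2)$. The increase can always be avoided.

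\begin{corollary}
Let $d\ge1$. If each vertex of $Q$ has at most $d$ incoming and at most $d$ outgoing arrows, then $A$ is a quotient of a symmetric special multiserial algebra whose quiver has the same vertices, each with exactly $d$ incoming and $d$ outgoing arrows.
\end{corollary}

\begin{proof}
As long as there are fewer than $d|Q_0|$ arrows, some vertex $v$ has fewer than $d$ outgoing arrows and some vertex $w$ has fewer than $d$ incoming arrows; add an arrow from $v$ to $w$. The process ends with a balanced quiver $Q^*$ of the required kind, and Theorem \ref{quotient} applies.
\end{proof}

For $d=2$ this is the theorem of Wald and Waschb\"usch on special biserial algebras.

\end{document}
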